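\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\qq}{/\!\!/}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Purity for Quotients By Actions of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the non-stable locus in the quotient of an affine variety by a stable action of a reductive group. We show that over a component of codimension $d$ the fibers of the quotient map exceed their generic dimension by at least $(d-1)/2$, and that this bound is sharp. In particular, the non-stable locus of a flat quotient has pure codimension one, and the same is true for good moduli spaces of normal stacks. We then answer both parts of a question of Edidin, Satriano and Whitehead. Every stable cofree representation of a connected reductive group is coprincipal, but a pure irreducible representation of a semisimple group need not be cofree.
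\end{abstract}

\section{Introduction}

Let $G$ be a reductive group acting on an affine variety $Y$ in characteristic zero, and let $\pi: Y \to X = Y \qq G$ be the quotient map. One would like to read off from the orbits whether $\pi$ is flat. For a finite group acting on a smooth variety, purity of the branch locus gives a necessary condition: the points of $X$ over which the stabilizer jumps must form a divisor. For a group of positive dimension whose general fiber is a single orbit, the counterpart of the branch locus is the \emph{non-stable locus} $\Delta \subset X$, the set of points whose fiber contains more than one orbit. The classical purity theorem says nothing about $\Delta$, because $\pi$ is not quasi-finite.

Edidin, Satriano and Whitehead \cite{ESW} proposed that purity should nevertheless govern flatness. They call a stable representation \emph{pure} if $\Delta$ has pure codimension one, and \emph{coprincipal} if, in addition, every component of $\pi^{-1}(\Delta)$ maps onto a principal divisor. They proved that a stable irreducible representation of a simple group is cofree if and only if it is pure, and that a stable representation of a torus is cofree if and only if it is coprincipal. They then asked the following about a stable representation $V$ of a connected reductive group $G$ \cite[Part I, Section 1.1]{ESW}.
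\begin{enumerate}
\item[(1)] Must $V$ be coprincipal if it is cofree?
\item[(2)] When $G$ is semisimple and $V$ is irreducible, must $V$ be cofree if it is pure?
\end{enumerate}
Besides these two theorems, the evidence for (1) in \cite{ESW} consists of the purity of stable polar representations and a theorem of Brion \cite[4.3, Corollaire 1]{Brion}. The latter says that a nontrivial properly stable representation is not cofree if its non-principal orbits lie in codimension at least two.

We answer (1) affirmatively by proving an inequality which holds for every stable action on an affine variety, however singular. If $Z$ is an irreducible component of $\Delta$, and the general fiber over $Z$ has dimension $\dim Y - \dim X + e$, then
$$ e+1 \le \codim Z \le 2e+1. $$
The lower bound is immediate, and the upper bound is our main result (Theorem \ref{main}). Every pair of integers allowed by the two bounds occurs. The upper bound has the same form as the inequality for the dimensions of the two exceptional loci of a flip \cite[Lemma 5-1-17]{KMM}, to which it is closely related when $G$ is a one-dimensional torus.

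The proof applies a purity theorem to the map $(g,y) \mapsto (y,gy)$ in place of $\pi$. When the generic stabilizer is finite, this is a generically finite map of affine varieties, and by a principle due to Jelonek \cite{Jelonek} it can only fail to be finite along a divisor. That divisor consists of pairs of points in a common non-stable fiber, which accounts for the factor two. A second argument removes the generic stabilizer. No classification of representations is involved.

Setting $e=0$ gives purity for flat quotients and flat good moduli space morphisms, and with it the answer to (1). In the last section we show that the answer to (2) is negative. A pure irreducible representation can have a singular quotient, and it can also have a smooth quotient over which it is not flat.

\section{Background and Notation}

We work over an algebraically closed field $K$ of characteristic zero. Varieties are irreducible and reduced, and points are closed points. Reductive groups need not be connected. The empty set is considered to have pure codimension one. General references for this section are \cite{GIT} and \cite{PV}.

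\subsection{Affine quotients} \label{facts}

Let $G$ be reductive and let $Y$ be an affine $G$-variety. We write $X = Y \qq G = \Spec K[Y]^G$, denote the quotient map by $\pi$, and set
$$ m = \dim Y - \dim X. $$
The map $\pi$ is surjective and takes closed invariant sets to closed sets. Each fiber contains exactly one closed orbit, which lies in the closure of every other orbit of the fiber. We will also use the following standard results.

\begin{enumerate}
\item[F1)] (Matsushima's criterion.) A closed subgroup $H$ of $G$ is reductive if and only if $G/H$ is affine. In particular, closed orbits have reductive stabilizers.
\item[F2)] The normalizer in $G$ of a reductive subgroup is reductive \cite{LR}.
\item[F3)] If $Gy$ is closed, then the stabilizer of every point in some neighborhood of $y$ is conjugate to a subgroup of $G_y$. This is a consequence of Luna's slice theorem \cite{Luna}.
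\end{enumerate}

Every fiber of $\pi$ has dimension at least $m$. The \emph{excess} at $x \in X$ is
$$ e(x) = \dim \pi^{-1}(x) - m. $$
The set of points of $Y$ at which the fiber has local dimension at least $k$ is closed and invariant, so its image in $X$ is closed. Hence $e$ is upper semicontinuous. For an irreducible closed set $Z \subseteq X$ we let $e(Z)$ be the minimum of $e$ on $Z$, which is also its value at a general point of $Z$.

\subsection{Stability}

A point $x \in X$ is \emph{stable} if $\pi^{-1}(x)$ is a single orbit. Let $\Delta \subseteq X$ be the set of points which are not stable, and let $Y^s = Y \setminus \pi^{-1}(\Delta)$. Thus $y \in Y^s$ exactly when $Gy$ is closed and does not lie in the closure of another orbit, as in \cite{ESW}. The action is \emph{stable} if $Y^s \neq \emptyset$. It is \emph{properly stable} if, in addition, $m = \dim G$.

\begin{lemma} \label{stable points}
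A point $x \in X$ is stable if and only if the closed orbit over $x$ has dimension $m$. Furthermore,
$$\Delta = \pi(\{y \in Y : \dim Gy < m\}),$$
and this set is closed.
\end{lemma}

\begin{proof}
The orbits of largest dimension fill a nonempty open set, which meets a fiber of dimension $m$. So every orbit has dimension at most $m$. If a fiber is a single orbit, then that orbit has dimension at least $m$, and hence exactly $m$. Conversely, suppose the closed orbit in a fiber has dimension $m$. Any other orbit of the fiber would contain it in its boundary, and so would have dimension greater than $m$. This proves the first statement. The formula follows because the closed orbit has the smallest dimension of any orbit in its fiber. It presents $\Delta$ as the image of a closed invariant set.
\end{proof}

For a properly stable action, $Y^s$ is therefore the set of points with closed orbit and finite stabilizer. We need one theorem of Mumford about this set \cite[Corollary 2.5]{GIT}.

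\begin{enumerate}
\item[F4)] If the action is properly stable, then the map $G \times Y^s \to Y^s \times Y^s$ given by $(g,y) \mapsto (y,gy)$ is proper.
\end{enumerate}

Let $Z$ be an irreducible component of $\Delta$. Choose $f \in K[X]$ which is not identically zero on $Z$, but which vanishes on the other components of $\Delta$ and at the points of $Z$ where $e > e(Z)$. Replacing $Y \to X$ with the quotient map $Y_f \to X_f$ changes neither $\codim Z$ nor $e(Z)$. Afterwards $\Delta = Z$, and $e$ is constant on $Z$. We call this \emph{isolating} $Z$.

The next lemma allows us to pass to the identity component of $G$ or to the normalization of $Y$.

\begin{lemma} \label{finite}
Suppose the action on $Y$ is stable. Let $G'$ be a closed subgroup of finite index in $G$, let $Y'$ be an affine $G'$-variety, and let $\nu: Y' \to Y$ be finite, surjective and $G'$-equivariant. Then the action on $Y'$ is stable, with the same value of $m$. For each component $Z$ of $\Delta$, the non-stable locus $\Delta'$ of $Y' \qq G'$ has a component $Z'$ with $\codim Z' = \codim Z$ and $e(Z') \le e(Z)$.
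\end{lemma}

\begin{proof}
The ring $K[Y']^{G'}$ is a finite module over $K[Y]^{G'}$, which is finite over $K[Y]^G$. So $X' = Y' \qq G' \to X$ is finite and surjective, and $m$ is unchanged. The map $\nu$ takes a closed $G'$-orbit to a closed $G'$-orbit of the same dimension, and finitely many translates of the latter make up a closed $G$-orbit. By Lemma \ref{stable points}, $\Delta'$ is the preimage of $\Delta$. In particular, $\Delta' \neq X'$, and some component $Z'$ of $\Delta'$ maps onto $Z$. It has the same dimension as $Z$. Finally, $\nu$ restricts to a finite map from the fiber over a point of $Z'$ to the fiber over its image, so $e(Z') \le e(Z)$.
\end{proof}

\subsection{Pure and cofree representations}

Let $V$ be a representation of a connected reductive group $G$. It is \emph{coregular} if $V \qq G$ is smooth. Since $K[V]^G$ is positively graded, this happens exactly when $K[V]^G$ is a polynomial ring. The representation is \emph{cofree} if it is coregular and $\pi$ is flat. Following \cite{ESW}, a stable representation is \emph{pure} if $\Delta$ has pure codimension one in $V \qq G$. It is \emph{coprincipal} if it is pure and every irreducible component of $V \setminus V^s$ maps onto a principal divisor. The last two notions coincide when $G$ is semisimple \cite{ESW}.

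\section{The Graph of the Action}

In this section we treat properly stable actions. Jelonek showed that the set of points over which a dominant, generically finite map of affine varieties fails to be proper is empty or a hypersurface \cite{Jelonek}. We only need a weak form of this, and we include its proof.

\begin{lemma} \label{jelonek}
Let $\psi: A \to R$ be a dominant morphism of affine varieties of the same dimension. If $\psi$ is finite over the complement of a closed set $S \subset R$ of codimension at least two, then $\psi$ is finite.
\end{lemma}

\begin{proof}
Let $R'$ be the normalization of $R$ in the function field of $A$. It is a normal affine variety which is finite over $R$, so the preimage $S'$ of $S$ has codimension at least two. A function $a \in K[A]$ is integral over the coordinate ring of every affine open subset of $R \setminus S$. Hence, as a rational function on $R'$, it is regular outside $S'$. Since $R'$ is normal, $a \in K[R']$. Thus $K[A]$ is a submodule of the finite $K[R]$-module $K[R']$.
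\end{proof}

\begin{proposition} \label{properly stable}
Suppose the action of $G$ on $Y$ is properly stable. If $Z$ is an irreducible component of $\Delta$, then $\codim Z \le 2e(Z)+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{finite} we may assume that $G$ is connected. Isolate $Z$ and write $e = e(Z)$. Let $R$ be the closure in $Y \times Y$ of the set of pairs $(y,gy)$, and consider
$$\psi: G \times Y \to R, \qquad \psi(g,y) = (y,gy).$$
This is a dominant morphism of affine varieties. Its fiber over $(y,gy)$ is isomorphic to $G_y$, which is finite when $y \in Y^s$. Therefore
\begin{equation} \label{dim R}
\dim R = \dim G + \dim Y = \dim X + 2m.
\end{equation}

Every pair $(y,y') \in R$ satisfies $\pi(y) = \pi(y')$. Let $S \subset R$ be the closed set on which this common image lies in $Z$. All fibers of $\pi$ over $Z$ have dimension $m+e$, so
\begin{equation} \label{dim S}
\dim S \le \dim Z + 2(m+e).
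\end{equation}
Since $\Delta = Z$, we have $R \setminus S = R \cap (Y^s \times Y^s)$, and the preimage of this set under $\psi$ is $G \times Y^s$. By F4, $\psi$ is proper over $R \setminus S$. As its fibers there are finite, it is finite over $R \setminus S$.

On the other hand, $\psi$ is not finite. Indeed, $\Delta$ is nonempty, so Lemma \ref{stable points} gives a point $y$ with $\dim Gy < \dim G$, and the fiber of $\psi$ over $(y,y)$ is infinite. Lemma \ref{jelonek} now shows that $\dim S \ge \dim R - 1$. Combining this with (\ref{dim R}) and (\ref{dim S}) gives $\dim X - \dim Z \le 2e+1$.
\end{proof}

\section{The Non-Stable Locus}

\subsection{Removing the generic stabilizer}

If the generic stabilizer has positive dimension, then $\psi$ is not generically finite and the preceding argument does not apply. However, when the non-stable points of $Y$ lie in codimension two, the action is induced from a properly stable one. The construction below is in the spirit of the Luna--Richardson reduction \cite{LR}. For representations, the fact that a codimension two hypothesis can force the generic stabilizer to be finite modulo the kernel is familiar from work of Schwarz \cite{Schwarz}. What we need is control over the dimension of every fiber.

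\begin{proposition} \label{reduction}
Suppose that $Y$ is normal, the action is stable, and $Y \setminus Y^s$ has codimension at least two. Then there is a properly stable action of a reductive group $G_1$ on an affine variety $Y_1$ with the same quotient $X$, the same non-stable locus $\Delta$, and the same excess function $e$.
\end{proposition}

\begin{proof}
Let $H$ be the identity component of the stabilizer of a point of $Y^s$, let $\h \subseteq \g$ be its Lie algebra, and let $N$ be its normalizer in $G$. By F1 and F2, both $H$ and $N$ are reductive, and $G/N$ is affine.

Embed $Y$ equivariantly in a $G$-module $W$. The Lie algebra $\g_y$ of $G_y$ is the kernel of the linear map $\g \to W$, $\xi \mapsto \xi y$. On $Y^s$ this map has constant rank $m$, so $y \mapsto \g_y$ is a morphism from $Y^s$ to a Grassmannian of subspaces of $\g$. All orbits in $Y^s$ are closed and have the same dimension. Hence F3 shows that the conjugacy class of $\g_y$ is locally constant on $Y^s$. Since $Y^s$ is irreducible, our morphism takes values in the orbit of $\h$, which is $G/N$. Now $Y$ is normal and $Y \setminus Y^s$ has codimension at least two, so every regular function on $Y^s$ extends to $Y$. As $G/N$ is affine, the morphism extends to
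$$ \sigma: Y \to G/N. $$
It is equivariant because its restriction to $Y^s$ is.

It follows that $Y \cong G \times^N Y'$, where $Y'$ is the scheme-theoretic fiber of $\sigma$ over the identity coset. The map $G \times Y' \to Y$ is an $N$-torsor, so $Y'$ is normal. Its irreducible components are therefore disjoint, and $N$ permutes them transitively because $Y$ is irreducible. Let $Y_1$ be one of them and let $N_1$ be its stabilizer in $N$. Then $N_1$ has finite index in $N$, it contains $H$, and
$$ Y \cong G \times^{N_1} Y_1. $$
The set $Y^s \cap Y_1$ is nonempty and open in $Y_1$, and $\g_y = \h$ at each of its points. So $H$ acts trivially on $Y_1$. Put $G_1 = N_1/H$.

Restriction identifies $K[Y]^G$ with $K[Y_1]^{G_1}$, so $Y_1 \qq G_1 = X$. If $\pi_1$ is the new quotient map, then
$$\pi^{-1}(x) \cong G \times^{N_1} \pi_1^{-1}(x)$$
for every $x \in X$. One of these fibers is a single orbit exactly when the other is, and their dimensions differ by the constant $\dim G/N$. Thus $\Delta$ and $e$ are unchanged. Lastly,
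$$\dim Y_1 - \dim X = m - \dim G/N = \dim N - \dim H = \dim G_1,$$
so the new action is properly stable.
\end{proof}

\subsection{$\codim Z$}

We can now prove the inequality in general.

\begin{theorem} \label{main}
Let a reductive group $G$ act stably on an affine variety $Y$, and let $Z$ be an irreducible component of the non-stable locus $\Delta \subset Y \qq G$. Then
\begin{equation} \label{main inequality}
e(Z) + 1 \le \codim Z \le 2e(Z)+1.
\end{equation}
Every pair of integers $(d,e)$ with $e \ge 0$ and $e+1 \le d \le 2e+1$ occurs as $(\codim Z, e(Z))$ for some representation.
\end{theorem}

\begin{proof}
The set $\pi^{-1}(Z)$ is a proper closed subset of $Y$ of dimension at least $\dim Z + m + e(Z)$. Since $\dim Y = \dim X + m$, this gives the lower bound.

For the upper bound, Lemma \ref{finite} allows us to assume that $Y$ is normal. Isolate $Z$, and write $d = \codim Z$ and $e = e(Z)$. If $d \le e+1$ there is nothing to prove, so suppose $d \ge e+2$. The set $Y \setminus Y^s = \pi^{-1}(Z)$ has dimension at most $\dim Z + m + e$, so its codimension is at least $d-e \ge 2$. Proposition \ref{reduction} provides a properly stable action with the same $d$ and $e$, and Proposition \ref{properly stable} gives $d \le 2e+1$.

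For the last statement, set $a = e+1$ and $b = d-e$, so that $1 \le b \le a$. Let the multiplicative group act on $K^a \oplus K^b$ with weight $1$ on the first summand and $-1$ on the second. The quotient is the variety of $a \times b$ matrices of rank at most one, which has dimension $a+b-1 = d$. The fiber over a nonzero matrix is a single orbit, while the fiber over zero is $K^a \cup K^b$. So $\Delta = \{0\}$ and $e(0) = a-1 = e$.
\end{proof}

Applied to a cone, the theorem bounds the unstable locus of a projective quotient. In the next statement, semistable and properly stable have their usual meanings for a linearized line bundle \cite{GIT}.

\begin{proposition}
Let a reductive group $G$ of positive dimension act on a projective variety $P$ with an ample linearized line bundle. Suppose that there are semistable points and that all of them are properly stable. If the quotient has dimension $n$, then the unstable locus is nonempty and has codimension at most $n/2+1$ in $P$.
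\end{proposition}

\begin{proof}
Embed $P$ by a very ample power of the line bundle and let $Y$ be the affine cone. A nonzero vector over a properly stable point has a closed orbit and a finite stabilizer \cite[Proposition 2.2]{GIT}. The remaining vectors form the fiber through the vertex. So the action on $Y$ is properly stable, $\dim X = n+1$, and $\Delta$ consists of the image of the vertex. By Theorem \ref{main}, the fiber through the vertex has dimension at least $\dim G + n/2 > 0$. Its projectivization is the unstable locus, and $\dim P = \dim G + n$.
\end{proof}

The proof of Proposition \ref{reduction} uses characteristic zero when it recovers a stabilizer from its Lie algebra. This leaves the following question.

\begin{prob}
Does Theorem \ref{main} hold for all stable actions in positive characteristic?
\end{prob}

\subsection{Self-dual representations}

Equality in the upper bound is not special to one-dimensional tori. For self-dual representations, the standard Hilbert--Mumford estimate for the dimension of a null cone supplies the opposite inequality.

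\begin{proposition}
Let $V$ be a properly stable self-dual representation of $G$, and let $Z$ be a component of $\Delta$. Then $\codim Z = 2e(Z)+1$, and the closed orbit over a general point of $Z$ has a stabilizer of rank one.
\end{proposition}

\begin{proof}
Let $Gv$ be the closed orbit over a general point $x \in Z$, and let $L = G_v$. This is a reductive group of positive dimension. Write the slice representation as $V/\g v = U_0 \oplus U$, where $L$ acts trivially on $U_0$ and $U^L = 0$. Since $V$, $\g$ and $\g_v$ are self-dual $L$-modules, so is $U$.

By the slice theorem \cite{Luna}, $\pi^{-1}(x) \cong G \times^L \NN$, where $\NN$ is the null cone of $U$. Moreover, the conjugacy class of the stabilizer of the closed orbit partitions $X$ into finitely many locally closed strata, and the stratum through $x$ has dimension $\dim U_0$ at $x$. As $\Delta$ is a union of strata and $x$ is general in $Z$, we have $\dim U_0 = \dim Z$. Using $\dim X = \dim V - \dim G$, we obtain
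$$\codim Z = \dim U - \dim L, \qquad e(Z) = \dim \NN - \dim L.$$

The Hilbert--Mumford criterion shows that $\NN$ is a finite union of sets $L \cdot U^+$, where $U^+$ is the sum of the positive weight spaces of a one-parameter subgroup. Each $U^+$ is preserved by a Borel subgroup of the identity component of $L$, and $\dim U^+ \le \frac12 \dim U$ by self-duality. Hence
$$\dim \NN \le \tfrac12 \dim U + \tfrac12 (\dim L - \rk L).$$
Equivalently, $2e(Z) + \rk L \le \codim Z$. Since $\rk L \ge 1$, both claims follow from Theorem \ref{main}.
\end{proof}

\section{Flat Quotients}

If $\pi$ is flat, then all of its fibers have dimension $m$. So the case $e=0$ of Theorem \ref{main} is a purity theorem.

\begin{theorem} \label{purity}
Let a reductive group $G$ act stably on an affine variety $Y$. If $\pi: Y \to Y \qq G$ is flat, or more generally if all of its fibers have the same dimension, then $\Delta$ has pure codimension one.
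\end{theorem}

This settles question (1) of the introduction.

\begin{theorem} \label{cofree}
Every stable cofree representation $V$ of a connected reductive group $G$ is coprincipal.
\end{theorem}

\begin{proof}
By Theorem \ref{purity}, $V$ is pure. Since $K[X]$ is a polynomial ring, $\Delta$ is the zero set of a single nonzero invariant. Hence every irreducible component $D$ of $V \setminus V^s$ has codimension one in $V$. As $G$ is connected, $D$ is invariant, so $\pi(D)$ is closed and irreducible. All fibers of $\pi$ have dimension $m$, which gives
$$\dim \pi(D) \ge \dim D - m = \dim X - 1.$$
Since $\pi(D) \subseteq \Delta$, it is a prime divisor in the affine space $X$, and is therefore principal.
\end{proof}

Without stability one might hope for purity of the locus where the closed orbit drops in dimension, but this fails. Let $\SL_3$ act on triples $(v_1,v_2,\xi)$ consisting of two vectors and a covector. The quotient map is $(\xi(v_1), \xi(v_2)) \in K^2$. All of its fibers have dimension seven, so the representation is cofree. The closed orbit over $(1,0)$ is $\{(v,0,\xi) : \xi(v)=1\}$, and the commuting action of $\mathrm{GL}_2$ is transitive on $K^2 \setminus \{0\}$. Thus the closed orbit drops in dimension only over the origin.

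The questions in \cite{ESW} arose from good moduli spaces, and our results carry over to that setting. Let $\XX$ be an irreducible normal Artin stack of finite type over $K$ with affine diagonal, and let $\pi: \XX \to X$ be a good moduli space. Call $x \in X$ stable if its fiber has only one point, let $\Delta$ be the set of the other points of $X$, and put $e(x) = \dim \pi^{-1}(x) - \dim \XX + \dim X$.

\begin{theorem}
Suppose that the stable points are dense in $X$. Then $\Delta$ is closed and each of its irreducible components satisfies (\ref{main inequality}). In particular, if $\pi$ is flat, then $\Delta$ has pure codimension one.
\end{theorem}

\begin{proof}
By a theorem of Alper, Hall and Rydh \cite[Theorem 4.12]{AHR}, each point of $X$ has an \'etale neighborhood over which $\pi$ pulls back to $[Y/G] \to Y \qq G$, where $G$ is reductive and $Y$ is an affine scheme of finite type. Since $\XX$ is normal, so is $Y$. We may assume that $Y \qq G$ is connected, in which case $G$ permutes the components of $Y$ transitively. Replacing $Y$ with one component and $G$ with its stabilizer does not change the stack. So we may assume that $Y$ is a variety.

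Corresponding points of $Y \qq G$ and $X$ have isomorphic fibers. Hence the non-stable locus and the excess function of $Y$ are pulled back from $X$. The image of the neighborhood is open, so it contains a stable point, and the action on $Y$ is stable. Now $\Delta$ is closed because it is closed \'etale locally. Each component of $\Delta$ which meets the image of the neighborhood is dominated by a component of its preimage, with the same codimension and the same general excess. Apply Theorem \ref{main}.
\end{proof}

\section{Pure Representations}

We now turn to question (2). A representation can fail to be cofree because its quotient is singular, or because its quotient is smooth and $\pi$ is not flat. Both occur among pure irreducible representations of groups with two simple factors. By \cite{ESW}, one factor is not enough. The invariant theory of the two families below is classical, and our only task is to determine $\Delta$.

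\subsection{Pencils of quadrics}

Let $G = \SL_2 \times \SL_n$ with $n \ge 3$, and let $V = K^2 \otimes \Sym^2 K^n$. We view the elements of $V$ as pencils $sA+tB$ of symmetric $n \times n$ matrices. Here $\SL_n$ acts by congruence and $\SL_2$ acts on the variables $s$ and $t$. Let $F_n$ be the space of binary forms of degree $n$.

\begin{proposition} \label{pencils}
The representation $V$ is irreducible, properly stable and pure, and $V \qq G \cong F_n \qq \SL_2$. If $n \ge 5$, then $V$ is not coregular.
\end{proposition}

\begin{proof}
An external tensor product of irreducible representations is irreducible. Define $\delta: V \to F_n$ by $\delta(sA+tB) = \det(sA+tB)$. This map is $\SL_n$-invariant and $\SL_2$-equivariant. Diagonal pencils show that it is surjective.

We claim that $\delta^{-1}(f)$ is a single $\SL_n$-orbit when $f$ has $n$ distinct roots. After a change of variables we may assume that $A$ is invertible. Then $A^{-1}B$ has distinct eigenvalues and is self-adjoint with respect to $A$. An eigenbasis, scaled to have determinant one, diagonalizes the pencil. Two diagonal pencils with determinant $f$ differ by a permutation of the entries and by scalars $c_1, \dots, c_n$ whose product is one. They are therefore congruent by a monomial matrix whose entries are square roots of the $c_i$. Its determinant is $\pm 1$, and changing the sign of one square root if necessary makes it $1$. This proves the claim.

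Consequently $V \qq \SL_n \to F_n$ is surjective and birational. A surjective birational morphism from an affine variety to a normal affine variety is an isomorphism (Igusa's criterion, see \cite{PV}). Thus $X = F_n \qq \SL_2$, and the discriminant of binary forms is a nonconstant function on $X$.

Suppose the discriminant does not vanish at $x$. Every form over $x$ has $n \ge 3$ distinct roots, and so has a finite stabilizer in $\SL_2$. All $\SL_2$-orbits over $x$ then have the same dimension, so there is only one. By the claim, $\pi^{-1}(x)$ is a single $G$-orbit. It also follows that $\dim X = n-2$ and
$$m = n(n+1) - (n-2) = n^2+2 = \dim G,$$
so $V$ is properly stable.

Suppose instead that the discriminant vanishes at $x$. A form over $x$ can be written as $\ell_1^2 \ell_3 \cdots \ell_n$ for some linear forms $\ell_i$, possibly zero. The pencil $\diag(\ell_1,\ell_1,\ell_3,\dots,\ell_n)$ lies over $x$ and is fixed by $\SO_2 \subset \SL_n$. So $x \in \Delta$ by Lemma \ref{stable points}. Hence $\Delta$ is the zero set of the discriminant, and it has pure codimension one.

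Finally, $K[F_n]^{\SL_2}$ is a polynomial ring only for $n \le 4$ \cite{KPV}. For $n=5$, for instance, it has dimension three and is minimally generated in degrees $4$, $8$, $12$ and $18$.
\end{proof}

\subsection{Castling transforms}

The second family is obtained from adjoint representations by the castling transform of Sato and Kimura \cite{SK}. Let $H$ be a connected simple group of dimension $r$ and rank $l$, with Lie algebra $\h$. Let $G = \SL_{r-1} \times H$ and $V = K^{r-1} \otimes \h$.

\begin{proposition} \label{castling}
The representation $V$ is irreducible, stable, pure and coregular. The excess at $\pi(0)$ is at least $l-2$. In particular, $\pi$ is not flat if $l \ge 3$.
\end{proposition}

\begin{proof}
Irreducibility holds as before. View the elements of $V$ as $(r-1)$-tuples in $\h$, and define
$$\varphi: V \to \textstyle\bigwedge^{r-1} \h \cong \h, \qquad \varphi(w_1, \dots, w_{r-1}) = w_1 \wedge \cdots \wedge w_{r-1}.$$
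The isomorphism is $H$-equivariant, since $H$ preserves the Killing form and a volume form. The map $\varphi$ is surjective, and its coordinates generate the $\SL_{r-1}$-invariants by the first fundamental theorem. So $X = \h \qq H$, which is an affine space of dimension $l$ by Chevalley's theorem.

The closed orbits in $\h$ are the semisimple ones, and such an orbit has dimension $r-l$ exactly when it is regular. By Lemma \ref{stable points}, the non-stable locus of $\h$ is the hypersurface in $X$ defined by the product of the roots. A fiber of $\varphi$ over a nonzero vector consists of the bases of a fixed hyperplane which have a fixed volume, so it is a single $\SL_{r-1}$-orbit. Therefore a point $x \neq \pi(0)$ is stable for $V$ if and only if it is stable for $\h$. The point $\pi(0)$ is stable for neither. The two non-stable loci agree, and so $V$ is stable and pure.

The fiber over $\pi(0)$ contains $\varphi^{-1}(0)$. This is the set of $(r-1) \times r$ matrices of less than full rank, which has codimension two in $V$. A general fiber has codimension $l$. Hence $e(\pi(0)) \ge l-2$.
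\end{proof}

Taking $n=5$ in Proposition \ref{pencils} and $H = \SL_4$ in Proposition \ref{castling} answers question (2).

\begin{theorem}
A pure irreducible representation of a connected semisimple group need not be cofree. The representation $K^2 \otimes \Sym^2 K^5$ of $\SL_2 \times \SL_5$ is pure and not coregular. The representation $K^{14} \otimes \mathfrak{sl}_4$ of $\SL_{14} \times \SL_4$ is pure and coregular, but not cofree.
\end{theorem}

\end{document}
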